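\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{property}{Property}
\newtheorem*{remark}{Remark}

\DeclareMathOperator*{\argmax}{arg\,max}
\def\eps{\varepsilon}
\def\bbR{\mathbb{R}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\d{{\rm d}}

\title{Clustering by Hill-Climbing: A Short Proof of Consistency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arias-Castro and Qiao showed that a hill-climbing algorithm with three basic properties sends a point to the same density mode as the gradient flow does, once its steps are small enough. We give a short proof of this theorem and of its uniform version, by applying Gronwall's inequality to a suitably timed polygon through the iterates.
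\end{abstract}

\section{Introduction}
\label{sec:introduction}

The idea of grouping points according to the density peak that they lead to is due to Fukunaga and Hostetler \cite{FH}. Given a density $f$, one follows from each point $x$ the solution of
\begin{equation}
\label{flow}
\gamma_x(0) = x; \quad \dot\gamma_x(t) = \nabla f(\gamma_x(t)), \quad t \ge 0,
\end{equation}
and two points belong to the same cluster when their curves end at the same mode. In computations the curve is replaced by a sequence of small shifts. Examples include {\em Euler Shift} and {\em Max Shift} (the latter being part of the method of \cite{CGOS}), respectively given by
\[
x_{k+1} = x_k + \rho \nabla f(x_k)
\qquad \text{and} \qquad
x_{k+1} \in \argmax_{\|x - x_k\| \le \eps} f(x),
\]
as well as {\em Mean Shift} \cite{FH, Cheng}. Consistency means that the sequence and the curve end at the same mode when the shifts are small enough.

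Arias-Castro and Qiao \cite{AQ} treat such algorithms together. Their main result \cite[Th~3.1]{AQ} says that any algorithm with three properties, recalled in Section~\ref{sec:prototype}, is consistent, and \cite[Th~3.2]{AQ} makes this uniform in the starting point. Their proof compares the iterates with the gradient line parameterized by arc length. The field $\nabla f/\|\nabla f\|$ is singular at critical points, so the comparison has to be confined to a tube around that line. This requires bounds on the derivative of the field and on the curvature of the line, followed by an induction which controls at once the accumulated error, the confinement to the tube, and the number of shifts. The uniform version also relies on the continuity of entire gradient lines in the Hausdorff metric, which takes up their appendix.

We prove both theorems without any of these steps. We join the iterates by segments, travel along each segment at a speed equal to the norm of the gradient at its origin, and {\em stop for good} as soon as that norm is at most a threshold $a$. The resulting curve solves \eqref{flow} up to an error of $a$, wherever it goes: while it moves, because its direction is accurate, and once it has stopped, because the gradient is small. Since $\nabla f$ is globally Lipschitz, Gronwall's inequality then applies directly, with no localization.

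The tools are classical. Regarding a polygon as an approximate solution of a differential equation, and bounding its error as in Lemma~\ref{lem:gronwall} below, is textbook material \cite[Ch~1]{CL}, \cite[Sec~I.10]{HNW}. Interpolating an algorithm on the time scale set by its step sizes is standard in stochastic approximation \cite{Benaim}, and Euler Shift was compared with \eqref{flow} on that time scale in \cite{AMP}. Euler-type schemes have also been studied by way of converse Lyapunov theorems \cite{KL} and of tracking lemmas for differential inclusions \cite{Josz}. In the clustering literature, the arguments of \cite{AQ} are simplified in \cite{ACQ} for a graph version of Max Shift, and the paths of a variant of density peak clustering are compared with gradient lines in \cite{ZC}; each of these concerns one specific algorithm. Our contribution is to observe that the choice of speed, combined with the stopping rule, reduces the general theorem of \cite{AQ} to the textbook estimate.

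Section~\ref{sec:setting} contains the assumptions and two facts about the gradient flow. The two theorems are stated and proved in Section~\ref{sec:algorithms}, and Section~\ref{sec:discussion} comments on the scope of the argument. The Appendix proves a standard fact about basins of attraction, which is needed only for the uniform version.

\section{Setting}
\label{sec:setting}

We work under the assumptions of \cite{AQ}. The open Euclidean ball with center $x$ and radius $r$ is denoted $B(x,r)$.

\subsection{The density $f$}

The function $f$ is a probability density on $\bbR^d$ such that:
\begin{itemize}
\item $f(x) \to 0$ as $\|x\| \to \infty$;
\item $f$ is twice differentiable, and $f$, $\nabla f$, $\nabla^2 f$ are bounded and uniformly continuous;
\item $\nabla^2 f(x)$ is invertible whenever $\nabla f(x) = 0$.
\end{itemize}
Put $\kappa_1 := \sup_x \|\nabla f(x)\|$ and $\kappa_2 := \sup_x \|\nabla^2 f(x)\|$, so that $\nabla f$ is $\kappa_2$-Lipschitz. Away from critical points we write $N(x) := \nabla f(x)/\|\nabla f(x)\|$. A {\em mode} is a local maximum of $f$.

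\subsection{Gradient lines and gradient flow}

Because $\nabla f$ is Lipschitz, \eqref{flow} has a unique solution, defined for all times. The {\em basin of attraction} of a critical point $x_*$ is the set of $x$ such that $\gamma_x(\infty) := \lim_{t \to \infty} \gamma_x(t)$ equals $x_*$. We let $\cA$ be the union of the basins of the modes.

The following form of Gronwall's inequality is the only auxiliary result behind the main theorem.

\begin{lemma}
\label{lem:gronwall}
Let $X : [0,T] \to \bbR^d$ be continuous and piecewise $C^1$, with $\|\dot X(t) - \nabla f(X(t))\| \le a$ at all but finitely many $t$. Then, for any $x \in \bbR^d$,
\[
\|X(T) - \gamma_x(T)\| \le \big(\|X(0) - x\| + aT\big) e^{\kappa_2 T}.
\]
\end{lemma}

\begin{proof}
Let $D(t) := \|X(t) - \gamma_x(t)\|$. Integrating $\|\dot X - \dot\gamma_x\| \le a + \kappa_2 D$ gives, for $t \le T$,
\[
D(t) \le G(t) := D(0) + aT + \kappa_2 \int_0^t D(s)\, \d s.
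\]
As $\dot G = \kappa_2 D \le \kappa_2 G$, we get $D(T) \le G(T) \le G(0) e^{\kappa_2 T}$.
\end{proof}

Taking $X = \gamma_y$ and $a = 0$ shows that $x \mapsto \gamma_x(T)$ is Lipschitz. The next fact is well known, and a proof is included in the Appendix.

\begin{lemma}
\label{lem:basins}
The basin of each mode is open, and $\int_\cA f = 1$.
\end{lemma}

\section{Consistency: Algorithms}
\label{sec:algorithms}

\subsection{Prototype}
\label{sec:prototype}

An algorithm has a parameter $\eps > 0$ and turns a starting point $x_0$ into a finite or infinite sequence $(x_k)$, with shifts $u_k := x_{k+1} - x_k$. The hypotheses of \cite{AQ} are as follows. The functions $S$ and $R$ are allowed to depend on $x_0$.

\begin{property}[\em Length of the shifts]
\label{property:1}
There is a positive non-decreasing function $S$ on $(0,\infty)$ such that every shift, with the possible exception of the last, satisfies
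\begin{equation}
\label{size}
\eps\, S(\|\nabla f(x_k)\|) \le \|u_k\| \le \eps.
\end{equation}
\end{property}

\begin{property}[\em Local convergence]
\label{property:2}
Each mode $x_*$ has a radius $\delta > 0$ such that, for all sufficiently small $\eps$, every sequence started in $B(x_*, \delta)$ converges to $x_*$.
\end{property}

\begin{property}[\em Direction of the shifts]
\label{property:3}
There is a continuous function $R(u,v)$, non-decreasing in $u$, non-increasing in $v$, and with $R(0,v) = 0$ for $v > 0$, such that every shift from a non-critical point, with the possible exception of the last, satisfies
\begin{equation}
\label{angle}
\big\| u_k - \|u_k\| N(x_k) \big\| \le \|u_k\|\, R\big(\|u_k\|, \|\nabla f(x_k)\|\big).
\end{equation}
\end{property}

Two conventions are used tacitly in the proof given in \cite{AQ}, and we adopt them explicitly.
\begin{itemize}
\item[(C1)] {\em Restarting.} Property~\ref{property:2} applies to a sequence from the moment it enters $B(x_*,\delta)$. This is automatic when $x_{k+1}$ is a function of $x_k$.
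\item[(C2)] {\em No quitting on a slope.} Given $a > 0$, for all sufficiently small $\eps$, if $\|\nabla f(x_k)\| > a$ then $x_{k+1}$ exists and $u_k$ satisfies \eqref{size} and \eqref{angle}.
\end{itemize}
Convention (C2) holds, as soon as $\kappa_2 \eps \le a$, if a sequence can only end at a critical point and its last shift has length at most $\eps$. Indeed, that shift then originates where $\|\nabla f\| \le \kappa_2 \eps$. Something of this kind is unavoidable: an algorithm that jumps to a mode when very close to one, and otherwise does nothing, has all three properties and is not consistent. The remark after the proof shows that we need (C2) only where \cite{AQ} does.

\begin{theorem}[{\cite[Th~3.1]{AQ}}]
\label{thm:prototype}
Suppose that an algorithm has Properties \ref{property:1}--\ref{property:3}, and that $x_0$ lies in the basin of attraction of a mode $x_*$. Then, for all sufficiently small $\eps$, the sequence started at $x_0$ converges to $x_*$.
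\end{theorem}

\begin{proof}
Let $\delta$ be given by Property~\ref{property:2}. Choose $T \ge 0$, then $a > 0$, and then any $\eps < \delta/3$ small enough for Property~\ref{property:2} and (C2), in such a way that
\begin{equation}
\label{choice}
\|\gamma_{x_0}(T) - x_*\| \le \delta/3, \qquad
a T e^{\kappa_2 T} \le \delta/3, \qquad
\kappa_1 R(\eps, a) + \kappa_2 \eps \le a.
\end{equation}
The last inequality holds for all small $\eps$ because $R(\eps, a) \to 0$ as $\eps \to 0$.

{\em The curve $X$.}
Write $v_k := \|\nabla f(x_k)\|$. The curve starts at $X(0) = x_0$. On reaching $x_k$, it goes straight to $x_{k+1}$ at speed $v_k$ if $v_k > a$, and it stays at $x_k$ forever if $v_k \le a$. By \eqref{size}, each segment takes time at least $\eps S(a)/\kappa_1$, so $X$ is defined on all of $[0,T]$ and has finitely many pieces there.

{\em Its velocity.}
Along the segment from $x_k$ to $x_{k+1}$, by \eqref{size}, \eqref{angle} and \eqref{choice},
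\[
\|\dot X - \nabla f(X)\|
\le v_k \Big\| \frac{u_k}{\|u_k\|} - N(x_k) \Big\| + \|\nabla f(x_k) - \nabla f(X)\|
\le \kappa_1 R(\eps, a) + \kappa_2 \eps
\le a.
\]
If $X$ is at rest at $x_k$, then $\|\dot X - \nabla f(X)\| = v_k \le a$ as well.

{\em Conclusion.}
Lemma~\ref{lem:gronwall} gives $\|X(T) - \gamma_{x_0}(T)\| \le a T e^{\kappa_2 T} \le \delta/3$. Since $X(T)$ is within $\eps < \delta/3$ of some iterate, that iterate is in $B(x_*, \delta)$, and Property~\ref{property:2} finishes the proof.
\end{proof}

\begin{remark}
If $X$ reaches $x_k$ at a time $t \le T$, then Lemma~\ref{lem:gronwall} on $[0,t]$ puts $x_k$ within $aTe^{\kappa_2 T}$ of $\gamma_{x_0}(t)$. As $a$ can be taken as small as we like, (C2) is invoked only in an arbitrarily thin neighborhood of the arc $\gamma_{x_0}([0,T])$. With the smallest $T$ allowed by \eqref{choice}, this is the arc along which the proof in \cite{AQ} takes the iterates to exist and to satisfy \eqref{size} and \eqref{angle}.
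\end{remark}

\subsection{Uniformity in the starting point}

Say that the properties hold {\em uniformly} on a set if $S$, $R$, and the bound on $\eps$ in (C2) can be chosen the same for all starting points in that set. We assume this for the compact subsets of $\cA_+ := \cA \cap \{f > 0\}$.

In \cite[Th~3.2]{AQ}, uniformity is assumed on each set $\{x : f(x) \ge s,\ {\rm dist}(x, \cB_s) \ge r\}$ with $r, s > 0$, where $\cB_s$ is the union of the basins of the critical points in $\{f \ge s\}$ that are not modes. Since $\cA$ is open and disjoint from $\cB_s$, any compact subset of $\cA_+$ lies in such a set for $r$ and $s$ small enough. The following statement therefore contains that theorem.

\begin{theorem}
\label{thm:uniform}
Suppose that an algorithm has Properties \ref{property:1}--\ref{property:3}, uniformly on compact subsets of $\cA_+$. For each compact $\Omega \subset \cA_+$ there is $\eps_0 > 0$ such that, for all $\eps \le \eps_0$ and all $x_0 \in \Omega$, the sequence started at $x_0$ converges to $\gamma_{x_0}(\infty)$. For any $\eta > 0$, the set $\Omega$ can be chosen with $\int_\Omega f \ge 1 - \eta$.
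\end{theorem}

\begin{proof}
For a mode $x_*$, with its radius $\delta$ from Property~\ref{property:2}, and for $T \ge 0$, let $V(x_*, T)$ be the set of points $x$ in the basin of $x_*$ with $\|\gamma_x(T) - x_*\| < \delta/3$. These sets are open by Lemmas \ref{lem:gronwall} and \ref{lem:basins}, and they cover $\cA$, so finitely many of them cover $\Omega$. The proof of Theorem~\ref{thm:prototype} applies to all $x_0 \in \Omega \cap V(x_*,T)$ with the same $T$, the same $a$, and the same bound on $\eps$. Take $\eps_0$ below these finitely many bounds. Lastly, $\cA_+$ is open and has probability one by Lemma~\ref{lem:basins}, so it has compact subsets of probability arbitrarily close to one.
\end{proof}

\section{Discussion}
\label{sec:discussion}

{\em Assumptions.}
The proof of Theorem~\ref{thm:prototype} uses nothing about $f$ except that $\nabla f$ is bounded and Lipschitz. The other conditions on $f$ enter only through Lemma~\ref{lem:basins}. The lower bound in \eqref{size} serves only to keep $X$ from running through infinitely many segments in finite time. We have not revisited the verification of the three properties for particular algorithms, for which we refer to \cite{AQ}.

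{\em Estimated densities.}
Suppose that the algorithm is run on a differentiable function $g$, such as a kernel density estimate, with $\sup_x \|\nabla g(x) - \nabla f(x)\| \le a$. Assume that Properties \ref{property:1} and \ref{property:3} hold with $g$ in place of $f$, and that $\eps$ is small enough for (C2), relative to $g$, and for $(\kappa_1 + a) R(\eps,a) + \kappa_2 \eps \le a$. If we build $X$ from $v_k := \|\nabla g(x_k)\|$, the same two estimates give $\|\dot X - \nabla f(X)\| \le 2a$. Hence some iterate lies within $2aTe^{\kappa_2 T} + \eps$ of $\gamma_{x_0}(T)$, and no result on the stability of basins is needed to bring the sequence near the correct mode of $f$. Its behavior from there on is a matter of Property~\ref{property:2} for $g$, which has to be checked for each algorithm.

\appendix

\section{Auxiliary results}

Lemma~\ref{lem:basins} is usually obtained from the stable manifold theorem, as is done in \cite{AQ} for its second assertion. To keep the paper self-contained we prove it directly, using the familiar cone argument from that theory.

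\begin{proof}[Proof of Lemma~\ref{lem:basins}]
{\em The basin of a mode is open.}
At a mode $x_*$ the Hessian is negative definite, so there are $r, \lambda > 0$ with $(x - x_*)^\top \nabla f(x) \le -\lambda \|x - x_*\|^2$ on $B(x_*, r)$. A gradient line that enters this ball therefore stays in it and converges to $x_*$. The basin is thus the union over $t \ge 0$ of the open sets $\{x : \gamma_x(t) \in B(x_*, r)\}$.

{\em Gradient lines converge.}
Let $f(x) > 0$. Since $\frac{\d}{\d t} f(\gamma_x) = \|\nabla f(\gamma_x)\|^2$, the curve $\gamma_x$ stays in the compact set $\{f \ge f(x)\}$, and $t \mapsto \|\nabla f(\gamma_x(t))\|^2$ is integrable. This function is also Lipschitz, so it tends to zero. The limit points of $\gamma_x$ therefore form a nonempty connected set of critical points. Critical points are isolated, so $\gamma_x$ converges to one of them. There are countably many, and it remains to show that a critical point $z$ which is not a mode has a basin of Lebesgue measure zero.

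{\em The other basins are negligible.}
The matrix $H := \nabla^2 f(z)$ is invertible and not negative definite, so $e^\top H e > 0$ for some vector $e$. Let $\sigma > 0$ be its smallest singular value, and let $B$ be a ball centered at $z$ on which $\|\nabla^2 f - H\| \le \sigma$. Let $W$ be the set of points whose gradient line stays in $B$ and converges to $z$. For $x, y \in W$, the difference $w := \gamma_x - \gamma_y$ satisfies $\|\dot w - Hw\| \le \sigma \|w\| \le \|Hw\|$ by the mean value inequality, so that
\[
\frac{\d}{\d t}\, w^\top H w = 2 (Hw)^\top \dot w \ge 0.
\]
Since $w(t) \to 0$, it follows that $(x-y)^\top H (x-y) \le 0$. This inequality extends to the closure of $W$, which consequently meets each line parallel to $e$ at most once, and has measure zero by Fubini's theorem. The basin of $z$ is the union over integers $n \ge 0$ of the sets $\{x : \gamma_x(n) \in W\}$. Each is the image of $W$ under the time-$n$ map of the flow of $-\nabla f$. That map is Lipschitz, by the argument of Lemma~\ref{lem:gronwall} applied to $-f$, so each of these sets has measure zero.
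\end{proof}

\end{document}
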